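\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Optimal transportation of stationary processes]{Optimal transportation of stationary processes. A criterion for existence of the optimal mapping}
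\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quadratic transportation problem for shift-invariant measures on $\R^{\Z^d}$. We find a condition on the source which is necessary and sufficient for existence of an equivariant optimal mapping onto the standard Gaussian measure, or onto any log-concave measure with absolutely continuous spectrum and finite entropy rate. The condition holds for measures of full information dimension and for measures with atomless one-site conditional laws, in particular for Gibbs measures with continuous spins. For an arbitrary source we bound the variance of the Gaussian target, conditioned on the source, by the codimension of the source. This bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu,\nu$ be probability measures on $\R^n$ with finite second moments. If $\mu$ has a density, then by the Brenier theorem the quadratic Kantorovich problem has a single solution, and this solution is concentrated on the graph of a mapping. The assumption on $\mu$ can be relaxed, and its final form was found by Gigli \cite{Gigli}: the conclusion holds for every $\nu$ if and only if every convex function on $\R^n$ is differentiable $\mu$-almost everywhere.

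This paper treats the same question for \emph{stationary} measures, that is, Borel probability measures on $\R^{\Z^d}$ invariant under the shifts $(\sigma^ix)_j=x_{i+j}$. We always assume that the coordinates are square integrable. The total cost is typically infinite, and one minimizes the cost per site,
\begin{equation}\label{MK}
\int (x_0-y_0)^2\,d\pi\to\min,
\end{equation}
over stationary measures $\pi$ with marginals $\mu$ and $\nu$. The minimum is attained, and we call a minimizer an \emph{optimal stationary plan}. An \emph{optimal mapping} is a Borel mapping $T$ which commutes with the shifts $\mu$-a.e.\ and whose graph carries an optimal stationary plan. The standard Gaussian product measure is denoted by $\gamma$.

\begin{example}\label{ex-intro}
1) Let $Y$ have law $\gamma$, and let $S$ be a symmetric Borel subset of the torus $\T^d$ with Lebesgue measure $0<|S|<1$. Let $X$ be obtained from $Y$ by removing all frequencies outside $S$. The law $\mu$ of $X$ is ergodic, and its finite-dimensional projections are nondegenerate Gaussian measures. Nevertheless, we shall see that there is no optimal mapping of $\mu$ onto $\gamma$.

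2) Let $\mu$ be a power of a singular atomless measure on the line. No projection of $\mu$ has a density, but the monotone rearrangement of each coordinate is an optimal mapping onto $\gamma$.
\end{example}

Kolesnikov and Zaev \cite{KZ} asked when an optimal mapping exists, and pointed out that the answer requires an infinite-dimensional substitute for absolute continuity of the source. For $d=1$ they constructed an equivariant mapping of $\mu$ onto $\gamma$ as a limit of finite-dimensional optimal mappings \cite[Theorem 7.2]{KZ}. They assume that $\mu$ is a limit of cyclically invariant measures, that these measures satisfy an entropic decoupling estimate, and that certain densities have bounded negative moments. Optimality of the mapping is proved under one more assumption \cite[Proposition 7.4]{KZ}. Our aim is to solve the following problem in full.

\begin{problem}
Describe all stationary measures which admit an optimal mapping onto $\gamma$.
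\end{problem}

The answer is Gigli's condition, imposed uniformly per site. Let $\La=\{1,\dots,N\}^d$ and $n=N^d$. Let $X$ have law $\mu$, and let $Z$ be an independent standard Gaussian vector in $\R^\La$.

\begin{definition}\label{def-reg}
For $s>0$ put
$$
\kappa_\La(s)=\sup_\varphi\frac{\E\varphi(X_\La+sZ)-\E\varphi(X_\La)}{s\sqrt n},
\qquad
\kappa(\mu)=\lim_{s\downarrow0}\,\limsup_{N\to\infty}\kappa_\La(s),
$$
where the supremum is over convex $1$-Lipschitz functions on $\R^\La$. The measure $\mu$ is called \emph{regular} if $\kappa(\mu)=0$.
\end{definition}

By convexity $\kappa_\La(s)\in[0,1]$ is nondecreasing in $s$, so the limit exists. For a fixed $\varphi$ the quotient tends, as $s\to0$, to $n^{-1/2}\E\max_{v\in\partial\varphi(X_\La)}Z\cdot v$. This number vanishes exactly when $\varphi$ is almost surely differentiable at $X_\La$.

\medskip
{\bf The criterion} (Theorems \ref{th-suff} and \ref{th-nec}).
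\emph{Let $\nu$ be a stationary log-concave measure with absolutely continuous spectral measure and finite entropy rate, for instance $\nu=\gamma$. An optimal mapping of $\mu$ onto $\nu$ exists if and only if $\mu$ is regular. In this case the optimal stationary plan is unique, and it is the limit of the finite-dimensional optimal plans.}

The proof of sufficiency does not use finiteness of the entropy. The proof of necessity uses nothing else about $\nu$. Ergodicity is not assumed.

\medskip
{\bf The sharp estimate} (Theorem \ref{th-sharp}).
Let $\Dim(\mu)\in[0,1]$ be the upper information dimension of $\mu$ per site. Let $\alpha(\mu)$ be the probability that $X_0$ is an atom of its conditional law given all other coordinates.
\emph{For every stationary $\mu$ one has $\kappa(\mu)^2\le\min\{1-\Dim(\mu),\alpha(\mu)\}$, and every optimal stationary plan $(X,Y)$ between $\mu$ and $\gamma$ satisfies}
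$$
\E\Var(Y_0\mid X)\le\min\{1-\Dim(\mu),\ \alpha(\mu)\}.
$$
Equality holds in Example \ref{ex-intro}, 1), for every value of $\Dim(\mu)=|S|$.

\medskip
Thus an optimal mapping exists as soon as $\mu$ has full dimension, in particular finite entropy rate, or has atomless one-site conditional laws. The hypotheses of \cite[Theorem 7.2]{KZ} imply full dimension. As in \cite{KZ}, one may start with a one-sided process; we identify it with its two-sided extension. This does not change problem \eqref{MK}, but the optimal mapping depends in general on coordinates on both sides of a site.

Problem \eqref{MK} goes back to Gray, Neuhoff and Shields \cite{GNS}. R\"uschendorf and Sei \cite{RS} showed that equivariant mappings built from gradients of convex functions are optimal for the marginals which they produce. Herry and Lebl\'e \cite{HL} use a transportation distance per site to study gradient flows of lattice systems. For uniformly log-concave targets our main tool is the Caffarelli contraction theorem; its relation to the convex order was found in \cite{GJ,FGP}. For general log-concave targets we also use the martingale couplings of Hua, Song and Tudose \cite{HST} and the Stein kernel estimate of Chen and Klartag \cite{CK}. These recent results are not needed when $\nu=\gamma$.

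Section 2 contains notation and the results which we quote. Sufficiency of regularity is proved in Section 3, and necessity in Section 4. Section 5 is devoted to the sharp estimate. In Section 6 we apply the criterion to Gibbs, product and log-concave measures.

\section{Preliminaries}

\subsection{Stationary transportation problem}

The symbols $o(1)$ and $\lim_\La$ refer to $N\to\infty$, with all other parameters fixed. The projection of $\mu$ onto $\R^\La$ is denoted by $\mu_\La$. For random vectors in $\R^\La$ we put
$$
\langle A,B\rangle=\frac1n\,\E(A\cdot B),\qquad \|A\|^2=\langle A,A\rangle .
$$
A random field inside these brackets is understood to be restricted to $\La$. Thus $\|Y\|^2=\E Y_0^2$ for a stationary field. We write $C(A,B)$ for the maximum of $\langle A',B'\rangle$ over all couplings $(A',B')$ of the laws of $A$ and $B$. The letters $Z,Z'$ stand for standard Gaussian vectors. Standard facts on finite-dimensional transportation can be found in \cite{Vill}.

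For a stationary plan $(X,Y)$ we put
$$
\bar Y=\E[Y\mid X],\qquad \delta=\|Y-\bar Y\|^2=\E\Var(Y_0\mid X).
$$
The plan is given by an equivariant mapping if and only if $\delta=0$.

\begin{lemma}\label{lem-fin}
{\rm 1)} Every optimal stationary plan satisfies $C(X_\La,Y_\La)=\langle X,Y\rangle+o(1)$.

{\rm 2)} Suppose that $\delta=0$ for every optimal stationary plan. Then this plan is unique. Let $T$ be the optimal mapping, let $X\sim\mu$, and let $(X_\La,Y^\La)$ be optimal couplings of $\mu_\La$ and $\nu_\La$. Then $\|Y^\La-T(X)\|\to0$.

{\rm 3)} If, in addition, all $\mu_\La$ have densities, then $T$ is the $\mu$-a.e.\ coordinatewise limit of the Brenier mappings between the projections of $\mu$ and $\nu$ onto a suitable sequence of cubes.
\end{lemma}

\begin{proof}
Extend $Y^\La$ to a field with law $\nu$. This gives a coupling of $\mu$ and $\nu$. Let $\pi_\La$ be the average of its images under $\sigma^i$, $i\in\La$. The set of couplings of $\mu$ and $\nu$ is weakly compact, it contains $\pi_\La$, and all limit points of $\pi_\La$ are stationary. For $u\in L^2(\mu)$ the functional $\pi\mapsto\int(y_0-u(x))^2d\pi$ is continuous on this set, because $u$ and $y_0$ can be approximated in $L^2(\mu)$ and $L^2(\nu)$ by bounded continuous functions. Now $\int x_0y_0\,d\pi_\La=C(X_\La,Y_\La)$ is not smaller than $\int x_0y_0\,d\pi$ for any stationary plan $\pi$. Hence all limit points are optimal, and 1) follows.

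The average of two different plans carried by graphs is not carried by a graph. This proves uniqueness in 2). Therefore $\pi_\La$ converges to the optimal stationary plan, and
$\|Y^\La-T(X)\|^2=\int(y_0-T_0(x))^2d\pi_\La\to0$.

For 3), let $B_k=\{-k,\dots,k\}^d$. By averaging over $i$, for large $\La$ there is a site $i$ with $i+B_k\subset\La$ and $\sum_{j\in i+B_k}\E(Y^\La_j-T_j(X))^2\le2^{-k}$. Take $\La-i$ as the $k$-th cube.
\end{proof}

\begin{lemma}\label{lem-loc}
Let $U_i=u(\sigma^iX)$, where $u\in L^2(\mu)$, and let $\eta>0$. There is $L<\infty$ such that for every large $\La$ some $L$-Lipschitz mapping $F\colon\R^\La\to\R^\La$ satisfies $\|F(X_\La)-U\|\le\eta$.
\end{lemma}

\begin{proof}
Approximate $u$ within $\eta/2$ by a Lipschitz function $\tilde u$ of the coordinates in a finite set $B$. Put $F_i(x)=\tilde u(\sigma^ix)$ if $i+B\subset\La$, and $F_i=0$ otherwise.
\end{proof}

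\subsection{Entropy and information dimension}

We write $h$ for the differential entropy, which is $-\infty$ in the absence of a density, $H(\cdot|\cdot)$ for the relative entropy, and $I(\cdot\,;\cdot)$ for the mutual information. Let $X\sim\mu$, and let $Z$ be independent of $X$. By subadditivity the entropy rates
$$
h(\mu)=\lim_\La\frac{h(X_\La)}n\in[-\infty,\infty),\qquad h_\mu(s)=\lim_\La\frac{h(X_\La+sZ)}n\in\R\quad(s>0)
$$
exist and coincide with the infima over $\La$. We have $h_\mu(s)\ge h(\mu)$. Since the entropy is upper semicontinuous under convergence in $L^2$, it follows that
\begin{equation}\label{usc}
h_\mu(s)\to h(\mu)\quad\text{as }s\to0.
\end{equation}
The \emph{upper information dimension} of $\mu$ is
$$
\Dim(\mu)=1+\limsup_{s\to0}\frac{h_\mu(s)}{\log(1/s)}\in[0,1].
$$
This is the Gaussian channel version of R\'enyi's dimension per site, see \cite{WV,GK}. If $h(\mu)>-\infty$, then $\Dim(\mu)=1$.

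Let $e^{-u}$ be the density of $W=X_\La+sZ$. Differentiation under the integral gives
\begin{equation}\label{score}
\nabla u(W)=s^{-1}\E[Z\mid W],\qquad D^2u\le s^{-2}\Id .
\end{equation}
Put $j_\La(s)=\|\E[Z\mid W]\|^2\le1$. The function $h(X_\La+sZ)$ is concave in $s^2$, and by de Bruijn's identity its derivative in $s$ equals $nj_\La(s)/s$. Consequently $j(s)=\lim_\La j_\La(s)$ exists outside a countable set, and $h_\mu(1)-h_\mu(s)=\int_s^1j(t)\,dt/t$. Dividing by $\log(1/s)$, we obtain
\begin{equation}\label{jdim}
\liminf_{s\to0}j(s)\le1-\Dim(\mu).
\end{equation}

\subsection{Log-concave measures}

A stationary measure $\nu$ is \emph{log-concave} if all $\nu_\La$ are log-concave. It is \emph{$K$-uniformly log-concave}, $K>0$, if every $\nu_\La$ has a density $e^{-K|y|^2/2-w(y)}$ with a convex $w\colon\R^\La\to(-\infty,\infty]$. The \emph{spectral measure} of $\nu$ is the measure on $\T^d=\R^d/\Z^d$ with Fourier coefficients $\Cov(Y_0,Y_j)$. In the uniformly log-concave case it has a bounded density, by the Brascamp--Lieb inequality.

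\begin{theorem}[Caffarelli \cite{Caf}; see also \cite{Kol,FGP}]\label{th-caf}
Let $e^{-u}$ be a probability density on $\R^n$ with finite second moment and $D^2u\le s^{-2}\Id$. Its Brenier mapping onto a $K$-uniformly log-concave measure is Lipschitz with constant $1/(s\sqrt K)$.
\end{theorem}

\begin{theorem}[{\cite[Proposition 3.3]{HST}}]\label{th-hst}
Let $Y$ be a centered integrable random vector in $\R^n$ with an absolutely continuous law $\lambda$. Let $\sum_kp_k\delta_{m_k}$ be a finitely supported probability measure dominated in the convex order by the law of $(1-\eps)Y$, where $0<\eps<1$. Then there are $a_k\in\R^n$ and $b_k\in\R$ such that
$$
\lambda_k(dy)=\frac{e^{a_k\cdot y+b_k}}{\sum_lp_le^{a_l\cdot y+b_l}}\,\lambda(dy)
$$
is a probability measure with mean $m_k$ for every $k$.
\end{theorem}

Note that $\sum_kp_k\lambda_k=\lambda$, and that the $\lambda_k$ are log-concave if $\lambda$ is.

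\begin{theorem}[Chen and Klartag]\label{th-ck}
Let $Y$ be a centered log-concave vector in $\R^n$ with identity covariance. There is a field $\tau_0$ of symmetric positive semidefinite matrices such that $\E\tau_0(Y)=\Id$, $\E\|\tau_0(Y)\|_{HS}^2\le2n$, and
$$
\E\,Y\cdot\Phi(Y)=\E\tr\bigl(\tau_0(Y)D\Phi(Y)\bigr)
$$
for every smooth compactly supported vector field $\Phi$.
\end{theorem}

Under smoothness assumptions this is \cite[Theorem 1.5 and Section 4]{CK}, with $\tau_0$ the Stein kernel of Fathi \cite{Fathi}. The general case follows by the approximation in \cite[Section 3]{CK} and the stability of positive Stein kernels under weak limits \cite[Section 4]{Liu}. By a cutoff, the identity extends to smooth bounded $\Phi$ with bounded derivative.

\section{Sufficient condition for existence of the optimal mapping}

\begin{theorem}\label{th-suff}
Let $\mu$ be regular, and let $\nu$ be log-concave with absolutely continuous spectral measure. Then the optimal stationary plan is unique and is given by an optimal mapping $T$. The finite-dimensional optimal plans converge to $T$ as described in Lemma \ref{lem-fin}.
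\end{theorem}

By Lemma \ref{lem-fin} it is enough to show that $\delta=0$ for every optimal stationary plan. We first show that, for a regular source, an almost optimal coupling is almost uncorrelated with any Gaussian noise independent of the source. Then we turn the conditional variance $\delta$ into such a correlation.

\subsection{A finite-dimensional estimate}

\begin{lemma}\label{lem-gap}
Let $X_\La\sim\mu_\La$, let $Z$ be independent of $X_\La$, and let $V$ be any square integrable random vector in $\R^\La$ on the same probability space. For $s>0$ and $R>\|V\|$,
$$
\langle Z,V\rangle\le R\,\kappa_\La(s)+\frac{C(X_\La,V)-\langle X,V\rangle}{s}+\frac{3\|V\|^{3/2}}{\sqrt R}.
$$
\end{lemma}

\begin{proof}
Let $\varphi,\varphi^*$ be conjugate convex functions solving the dual Kantorovich problem for the laws of $X_\La$ and $V$. Then
$$
\Gamma=\varphi(X_\La)+\varphi^*(V)-X_\La\cdot V\ge0,\qquad \E\Gamma=n\bigl(C(X_\La,V)-\langle X,V\rangle\bigr).
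$$
The event $E=\{|V|>R\sqrt n\}$ has probability at most $\|V\|^2/R^2<1$. Hence the function
$$
\varphi_R(x)=\sup\{x\cdot y-\varphi^*(y)\colon|y|\le R\sqrt n\}\le\varphi(x)
$$
is finite, convex and $R\sqrt n$-Lipschitz. Outside $E$ we take $y=V$ in the supremum at the point $X_\La+sZ$, and on $E$ we use the Lipschitz bound. In both cases
$$
\varphi_R(X_\La+sZ)-\varphi_R(X_\La)\ge sZ\cdot V-\Gamma-2s|Z||V|1_E .
$$
The expectation of the left-hand side is at most $Rns\,\kappa_\La(s)$. By the H\"older inequality and $\E|Z|^4\le3n^2$, we have $\E|Z||V|1_E\le3^{1/4}n\|V\|^{3/2}R^{-1/2}$. The claim follows.
\end{proof}

\subsection{Uniformly log-concave targets}

The next lemma is a variant of the usual stability argument for Lipschitz optimal mappings (see \cite{LN}), applied to a Gaussian smoothing of the source.

\begin{lemma}\label{lem-caf}
Let $\nu$ be $K$-uniformly log-concave, let $(X,Y)$ be an optimal stationary plan, and let $Z$ be independent of it. Fix $s>0$. Let $G$ be the image of $W=X_\La+sZ$ under the Brenier mapping onto $\nu_\La$. Then
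$$
\frac{\sqrt K}2\bigl(\delta+\|G-\bar Y\|^2\bigr)\le\langle Z,G\rangle+o(1).
$$
\end{lemma}

\begin{proof}
Write $G=\nabla\varphi(W)$ and $a=s\sqrt K$. By \eqref{score} and Theorem \ref{th-caf}, the mapping $\nabla\varphi$ is $1/a$-Lipschitz. Thus $\psi=\varphi^*$ is such that $\psi(y)-a|y|^2/2$ is convex. Moreover, $\psi(G)=W\cdot G-\varphi(W)$ is integrable. Since $W\in\partial\psi(G)$,
$$
\psi(\bar Y_\La)\ge\psi(G)+W\cdot(\bar Y_\La-G)+\frac a2|\bar Y_\La-G|^2 .
$$
On the other hand, the conditional Jensen inequality gives
$$
\E\psi(\bar Y_\La)\le\E\psi(Y_\La)-\frac{an\delta}2=\E\psi(G)-\frac{an\delta}2 .
$$
Therefore
$$
\frac a2\bigl(\delta+\|G-\bar Y\|^2\bigr)\le\langle W,G-\bar Y\rangle=\langle X,G\rangle-\langle X,Y\rangle+s\langle Z,G\rangle .
$$
Finally, $\langle X,G\rangle\le C(X_\La,Y_\La)=\langle X,Y\rangle+o(1)$.
\end{proof}

This already proves Theorem \ref{th-suff} for uniformly log-concave $\nu$. Indeed, an optimal coupling of $X_\La$ with $\nu_\La$, taken independent of $Z$, shows that $\langle W,G\rangle\ge C(X_\La,G)$. So $C(X_\La,G)-\langle X,G\rangle\le s\langle Z,G\rangle$. Lemma \ref{lem-gap}, with $2s$ in place of $s$, gives
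$\langle Z,G\rangle\le2R\kappa_\La(2s)+6\|Y\|^{3/2}R^{-1/2}$. Letting $N\to\infty$ and then $s\to0$ in Lemma \ref{lem-caf}, we get
\begin{equation}\label{upper}
\sqrt K\,\delta\le4R\,\kappa(\mu)+12\|Y\|^{3/2}R^{-1/2},\qquad R>\|Y\|.
\end{equation}
If $\kappa(\mu)=0$, then $\delta=0$.

\subsection{General log-concave targets}

We need two more lemmas. The first one says that a log-concave vector which correlates weakly with Gaussian noise can be localized near its mean at a small entropy cost.

\begin{lemma}\label{lem-ball}
Let $\xi$ be a random vector in $\R^n$ with log-concave law $\lambda$ and mean $m$. There is a probability measure $\rho$ such that
$$
H(\rho|\lambda)+\frac12\int|y-m|^2d\rho\le2n\,C(\xi,Z).
$$
\end{lemma}

\begin{proof}
Let $W=\xi+Z'$ with $Z'$ independent of $\xi$, and put $\iota=I(\xi;W)=h(W)-h(Z')$. After expanding the squares, Talagrand's transportation inequality for the law of $W$ reads $\iota\le nC(W,Z)-n$. Since $C(W,Z)\le C(\xi,Z)+1$, we get $\iota\le nC(\xi,Z)$.

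Let $J$ be the Fisher information of $W$. The Gaussian logarithmic Sobolev inequality for the law of $W$ reads $n-J\le2\iota$. By \eqref{score},
$$
n-J=\E\bigl|Z'-\E[Z'\mid W]\bigr|^2=\E\bigl|\xi-\E[\xi\mid W]\bigr|^2 .
$$
By the Gibbs variational principle,
$$
g(u):=-\log\E e^{-|\xi-u|^2/2}=\min_\rho\Bigl\{H(\rho|\lambda)+\frac12\int|y-u|^2d\rho\Bigr\},
$$
and $g$ is convex by Pr\'ekopa's theorem. Take $u=\E[\xi\mid W]$, and use the conditional law of $\xi$ given $W$ as a competitor. By Jensen's inequality,
$g(m)\le\E g(\E[\xi\mid W])\le\iota+(n-J)/2\le2\iota$.
\end{proof}

The second lemma says that a perturbation of $\nu_\La$ with small entropy per site cannot noticeably decrease the second moment. The first step of its proof is a transportation inequality of the type studied in \cite{CE}.

\begin{lemma}\label{lem-dev}
Let $\nu$ be centered and log-concave, with absolutely continuous spectral measure of density $f\not\equiv0$, and let $Y\sim\nu$. For every probability measure $\rho$ on $\R^\La$ and every $c>0$,
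$$
\frac1n\int|y|^2d\rho\ge\|Y\|^2-23c\sqrt{\frac{H(\rho|\nu_\La)}n}-8\int_{\T^d}(f-c)_+ .
$$
\end{lemma}

\begin{proof}
In this proof $Y$ stands for $Y_\La$. Its covariance matrix $\Sigma$ is invertible, because a nonzero trigonometric polynomial vanishes only on a null set. Hence $\nu_\La$ has a density $e^{-w}$ with convex $w$. We may assume that $H=H(\rho|\nu_\La)$ is finite. Conditioning $\rho$ on large balls, we may also assume that it has compact support. Then the Brenier mapping of $\nu_\La$ onto $\rho$ is $S=\nabla\vartheta$, where $\vartheta$ is convex and Lipschitz on $\R^\La$. Let $DS$ be the Alexandrov Hessian of $\vartheta$, let $t_i$ be its eigenvalues, and put $B=(\Id-DS)_+$. Then $0\le B\le\Id$.

Let $\rho'$ be the image of $\nu_\La$ under $S'(y)=(y+S(y))/2$. Let $g,g'$ be the densities of $\rho,\rho'$ with respect to $\nu_\La$. By McCann's change of variables formula \cite{McC} and convexity of $w$, we have $\nu_\La$-a.e.
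\begin{align*}
\log g(S)&=w(S)-w-\sum_i\log t_i,\\
\log g'(S')&\le\frac12\bigl(w(S)-w\bigr)-\sum_i\log\frac{1+t_i}2
=\frac12\log g(S)-\frac12\sum_i\log\frac{(1+t_i)^2}{4t_i}.
\end{align*}
We integrate and use $H(\rho'|\nu_\La)\ge0$. Since $\log\frac{(1+t)^2}{4t}\ge\bigl(\frac{1-t}{1+t}\bigr)^2\ge\frac14(1-t)_+^2$, we obtain
\begin{equation}\label{HS}
\E\|B(Y)\|_{HS}^2\le4H .
\end{equation}

Let $\tau_0$ be the kernel of Theorem \ref{th-ck} for $\Sigma^{-1/2}Y$, evaluated at this vector, and put $\tau=\Sigma^{1/2}\tau_0\Sigma^{1/2}$. Then $\E\,Y\cdot\Phi(Y)=\E\tr(\tau D\Phi(Y))$. Apply this identity to mollifications of $S$. Their derivatives are positive semidefinite and converge to $DS$ almost everywhere. By Fatou's lemma,
$$
\E\,Y\cdot S(Y)\ge\E\tr(\tau DS)\ge\E|Y|^2-\E\tr(\tau B).
$$
Consequently
\begin{equation}\label{second}
\int|y|^2d\rho\ge2\,\E\,Y\cdot S(Y)-\E|Y|^2\ge\E|Y|^2-2\,\E\tr(\tau B).
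\end{equation}

Let $P$ be the spectral projection of $\Sigma$ corresponding to $(2c,\infty)$, and put $Q=\Sigma^{1/2}(\Id-P)$. Then $\Sigma^{1/2}B\Sigma^{1/2}\le2QBQ+2\Sigma P$, and $\|QBQ\|_{HS}\le2c\|B\|_{HS}$. By Theorem \ref{th-ck} and \eqref{HS},
$$
\E\tr(\tau B)\le8\sqrt2\,c\sqrt{nH}+2\tr(\Sigma P).
$$
Finally, $\Sigma\le c\,\Id+\Sigma'$, where $\Sigma'\ge0$ is the Toeplitz matrix with symbol $(f-c)_+$. Thus $\tr(\Sigma P)\le c\tr P+\tr\Sigma'\le\frac12\tr(\Sigma P)+n\int(f-c)_+$, that is, $\tr(\Sigma P)\le2n\int(f-c)_+$. It remains to substitute these bounds into \eqref{second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-suff}]
Subtracting a constant, we may assume that $\nu$ is centered. If its spectral density $f$ vanishes identically, then $\nu$ is a point mass and there is nothing to prove. Otherwise every $\nu_\La$ has a density.

Let $(X,Y)$ be an optimal stationary plan. Choose a function $\hat X$ of $X_\La$ with finitely many values and $\|\hat X-X\|\le1/n$. Put $M=(1-1/n)\,\E[Y_\La\mid\hat X]$, and let $m_k$ be the values of $M$, taken with probabilities $p_k$. Then $\|M\|\le\|\bar Y\|$. By Theorem \ref{th-hst} we can write $\nu_\La=\sum_kp_k\lambda_k$, where $\lambda_k$ is log-concave with mean $m_k$.

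Construct a pair $(V,Z)$ as follows. Conditionally on $X$, on the event $\{M=m_k\}$, it is an optimal coupling of $\lambda_k$ with the standard Gaussian measure. Then $V\sim\nu_\La$, the vector $Z$ is independent of $X$, and
$$
\langle X,V\rangle=\langle X,M\rangle=\langle\hat X,Y\rangle+o(1)=C(X_\La,Y_\La)+o(1).
$$
Apply Lemma \ref{lem-gap} and let $N\to\infty$, $s\to0$ and $R\to\infty$, in this order. Since $\mu$ is regular, the nonnegative numbers $\langle Z,V\rangle$ tend to zero.

Let $\rho_k$ be the measure given by Lemma \ref{lem-ball} for $\lambda_k$, and put $\rho=\sum_kp_k\rho_k$. By joint convexity of the relative entropy and by the triangle inequality,
$$
\frac1nH(\rho|\nu_\La)\le2\langle Z,V\rangle,\qquad
\Bigl(\frac1n\int|y|^2d\rho\Bigr)^{1/2}\le\|\bar Y\|+2\langle Z,V\rangle^{1/2}.
$$
In the limit $N\to\infty$, Lemma \ref{lem-dev} gives $\|\bar Y\|^2\ge\|Y\|^2-8\int(f-c)_+$. Letting $c\to\infty$, we conclude that $\delta=\|Y\|^2-\|\bar Y\|^2=0$.
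\end{proof}

\begin{remark}
The spectral assumption cannot be dropped. The measure $\gamma$ is regular (see Theorem \ref{th-sharp}), and every equivariant image of $\gamma$ has an absolutely continuous spectral measure, because Bernoulli shifts have Lebesgue spectrum.
\end{remark}

\section{Necessary condition for existence of the optimal mapping}

In this section $\nu$ need not be log-concave.

\begin{theorem}\label{th-nec}
Let $h(\nu)>-\infty$. For every optimal stationary plan between $\mu$ and $\nu$, and for all $\eps,r>0$,
\begin{equation}\label{lower}
\kappa(\mu)\le\Bigl(2h_\nu(r)-2h(\nu)+\frac{2\eps}r+\frac{\eps^2}{r^2}\Bigr)^{1/2}+\frac{\sqrt\delta}\eps .
\end{equation}
In particular, if there is an optimal mapping of $\mu$ onto $\nu$, then $\mu$ is regular.
\end{theorem}

The idea is to perturb the target by a small multiple of a convex gradient which feels the noise $Z$. For a fixed value of the noise the perturbation preserves entropy, so the perturbed vector carries little information about $Z$. But if $Y$ is a function of $X$, the perturbed vector reveals the gradient.

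\begin{proof}
The last claim follows from \eqref{lower} and \eqref{usc}: put $\delta=0$, let $\eps\to0$, and then let $r\to0$. To prove \eqref{lower}, fix auxiliary parameters $\eta,\theta,s,t>0$.

{\bf Step 1. An exactly optimal coupling close to the given plan.}
Choose a random vector $\hat X$ with finitely many values and $\|\hat X-X-tY\|\le1/n$. Enlarging the probability space, choose $\hat Y\sim\nu_\La$ so that $(\hat X,\hat Y)$ is an optimal coupling. Then $\langle\hat X,\hat Y-Y\rangle\ge0$, while $\langle X,\hat Y-Y\rangle\le o(1)$ by Lemma \ref{lem-fin}. Since $\|\hat Y\|=\|Y\|$,
\begin{equation}\label{close}
\frac t2\|\hat Y-Y\|^2=-t\langle Y,\hat Y-Y\rangle\le o(1).
\end{equation}
The measure $\nu_\La$ has a density. By the Brenier theorem, $\hat X=S(\hat Y)$ for a monotone mapping $S$.

Let $Z,Z'$ be independent of each other and of $(X,Y,\hat X,\hat Y)$. Choose a convex $1$-Lipschitz function $\varphi$ attaining the supremum in $\kappa_\La(s)$ within $1/n$. Put
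$$
V=\sqrt n\,\nabla\varphi(\hat X+sZ),\qquad G=\hat Y+\eps V+\theta\hat X .
$$
Then $\|V\|\le1$. By convexity and the Lipschitz property of $\varphi$,
\begin{equation}\label{corr}
\langle Z,V\rangle\ge\frac{\E\varphi(\hat X+sZ)-\E\varphi(\hat X)}{s\sqrt n}\ge\kappa_\La(s)-\frac{2t\|Y\|}s-o(1).
\end{equation}

{\bf Step 2. The vector $G$ carries little information about $Z$.}
Fix a value $Z=z$; for almost every $z$ the function $\varphi$ is differentiable at all the relevant points. On each of the finitely many cells $S^{-1}(x)$, the vector $G$ is a translate of $\hat Y$. If $g,\tilde g$ come from the cells of $x\ne\tilde x$, then monotonicity of $S$ and $\nabla\varphi$ gives $(x-\tilde x)\cdot(g-\tilde g)\ge\theta|x-\tilde x|^2>0$. So the translated cells are disjoint, and
$$
h(G\mid Z)=h(\hat Y)\ge nh(\nu).
$$
To estimate $h(G)$ from above we argue as in \cite{PW}. Let $e^{-u}$ be the density of $\hat Y+rZ'$, and put $b=\|G-\hat Y\|\le\eps+\theta\|\hat X\|$. By \eqref{score} we have $\|\nabla u(\hat Y+rZ')\|\le1/r$ and $D^2u\le r^{-2}\Id$. Hence, by Taylor's formula,
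$$
h(G)\le h(G+rZ')\le\E u(G+rZ')\le h(\hat Y+rZ')+n\Bigl(\frac br+\frac{b^2}{2r^2}\Bigr).
$$
A probability measure with mean $m$ has relative entropy at least $|m|^2/2$ with respect to the standard Gaussian measure. We apply this to the conditional law of $Z$ given $G$. Since $I(Z;G)=h(G)-h(G\mid Z)$,
\begin{equation}\label{info}
\|\E[Z\mid G]\|^2\le\frac2nI(Z;G)\le2h_\nu(r)-2h(\nu)+\frac{2b}r+\frac{b^2}{r^2}+o(1).
\end{equation}

{\bf Step 3. The vector $G$ almost determines $V$.}
Put $v(A)=\|A-\E[A\mid G]\|$. This seminorm is the distance from $A$ to the space of functions of $G$. Take two copies of $(\hat X,\hat Y,Z,V)$ which have the same $G$ and are conditionally independent given $G$. Denote by $\Delta$ the difference between the copies. By monotonicity, $\Delta\hat X\cdot\Delta\hat Y\ge0$ and $(\Delta\hat X+s\Delta Z)\cdot\Delta V\ge0$. Therefore
$$
0=\Delta\hat X\cdot\Delta G\ge\theta|\Delta\hat X|^2-\eps s\,\Delta Z\cdot\Delta V .
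$$
Taking expectations, we get $\theta\,v(\hat X)^2\le\eps s\,v(Z)v(V)\le\eps s$.

Let $F$ and $L=L(\eta)$ be given by Lemma \ref{lem-loc} for $U=\bar Y$. By \eqref{close},
$$
\|\hat Y-F(\hat X)\|\le\sqrt\delta+\eta+Lt\|Y\|+o(1).
$$
Also $v(F(\hat X))\le\|F(\hat X)-F(\E[\hat X\mid G])\|\le Lv(\hat X)$. Since $\eps V=G-\hat Y-\theta\hat X$, we obtain
\begin{equation}\label{reveal}
\eps\,v(V)\le\sqrt\delta+\eta+Lt\|Y\|+(L+\theta)\sqrt{\eps s/\theta}+o(1).
\end{equation}

{\bf Step 4. Conclusion.} We have
$$
\langle Z,V\rangle=\langle\E[Z\mid G],V\rangle+\langle Z,V-\E[V\mid G]\rangle\le\|\E[Z\mid G]\|+v(V).
$$
Insert \eqref{corr}, \eqref{info} and \eqref{reveal}. Let $N\to\infty$, then $t\to0$, then $s\to0$, and finally $\theta,\eta\to0$. This gives \eqref{lower}.
\end{proof}

\begin{remark}
The entropy assumption cannot simply be omitted, since the identity is an optimal mapping of any $\mu$ onto itself.

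For $\nu=\gamma$ the criterion is quantitative. Take $R=\kappa(\mu)^{-2/3}$ in \eqref{upper}, and $\eps=\delta^{3/8}$, $r=\eps^{1/3}$ in \eqref{lower}. Then every optimal stationary plan satisfies
$(\kappa(\mu)/3)^8\le\delta\le16\,\kappa(\mu)^{1/3}$.
\end{remark}

\section{Information dimension, atoms, and the sharp estimate}

Let $\rho$ be the conditional law of $X_0$ given $(X_j)_{j\ne0}$. Recall that $\alpha(\mu)=\PP(\rho(\{X_0\})>0)$. Put
$$
\beta=\min\{1-\Dim(\mu),\ \alpha(\mu)\}.
$$

\begin{theorem}\label{th-sharp}
For every stationary $\mu$ one has $\kappa(\mu)^2\le\beta$. If $\nu$ is $K$-uniformly log-concave, then every optimal stationary plan between $\mu$ and $\nu$ satisfies
$$
\E\Var(Y_0\mid X)\le\frac\beta K .
$$
\end{theorem}

\begin{lemma}\label{lem-beta}
Let $U_i=u(\sigma^iX)$ with $u\in L^2(\mu)$, let $b,\eta>0$, and let $Z$ be independent of $X$. There is $s>0$ with the following property. For all large $\La$, and for all convex $\varphi\colon\R^\La\to\R$ such that $G=\nabla\varphi(X_\La+sZ)$ satisfies $\|G\|\le b$,
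$$
\langle Z,G\rangle\le\sqrt\beta\,\|G-U\|+\eta .
$$
\end{lemma}

\begin{proof}
Put $W=X_\La+sZ$. Assume first that $\beta=1-\Dim(\mu)$. Let $F$ and $L$ be given by Lemma \ref{lem-loc} with accuracy $\eta/2$. Since $G-F(W)$ is a function of $W$ and $\langle Z,F(X_\La)\rangle=0$,
\begin{align*}
\langle Z,G\rangle&=\langle\E[Z\mid W],G-F(W)\rangle+\langle Z,F(W)-F(X_\La)\rangle\\
&\le\sqrt{j_\La(s)}\,\|G-U\|+\frac\eta2+2Ls .
\end{align*}
As $\|G-U\|\le b+\|U\|$, the claim follows from \eqref{jdim}.

Now assume that $\beta=\alpha(\mu)$. Let $\chi_i$ be the indicator of the event that $X_i$ is an atom of its conditional law given the other coordinates. The fields $\chi$ and $U$ are functions of $X$. With products taken coordinatewise, we therefore have
$$
\langle\chi Z,G\rangle=\langle\chi Z,G-U\rangle\le\sqrt{\alpha(\mu)}\,\|G-U\| .
$$
It remains to bound $\langle(1-\chi)Z,G\rangle$. Let $\rho^c$ be the atomless part of $\rho$. By dominated convergence,
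$$
q(s)=\E\,\sup_{t\in\R}\int e^{-(t-x)^2/2s^2}\rho^c(dx)\to0\quad\text{as }s\to0 .
$$
Let $G_i^M$ be $G_i$ truncated to $[-M,M]$. Conditionally on $X_j$ and $Z_j$ for all $j\ne i$, we have $G_i^M=g(X_i+sZ_i)$, where $g$ is nondecreasing with values in $[-M,M]$. For every $x$,
$$
\E\,Z_i\,g(x+sZ_i)=\frac1{\sqrt{2\pi}}\int e^{-(t-x)^2/2s^2}dg(t).
$$
Integrating in $x$ against the atomless part of the conditional law of $X_i$, we get $\E(1-\chi_i)Z_iG_i^M\le Mq(s)$. Further, by the H\"older and Chebyshev inequalities,
$$
\frac1n\sum_{i\in\La}\E|Z_i||G_i|1_{\{|G_i|>M\}}\le3^{1/4}b^{3/2}M^{-1/2}.
$$
So $\langle(1-\chi)Z,G\rangle\le Mq(s)+2b^{3/2}M^{-1/2}$. We choose $M$ large and then $s$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-sharp}]
By convexity, the quotient in Definition \ref{def-reg} does not exceed $\langle Z,\sqrt n\,\nabla\varphi(X_\La+sZ)\rangle$. Lemma \ref{lem-beta} with $U=0$ and $b=1$ gives $\kappa(\mu)\le\limsup_\La\kappa_\La(s)\le\sqrt\beta+\eta$. This proves the first claim.

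For the second one, apply Lemma \ref{lem-beta} with $U=\bar Y$ and $b=\|Y\|$ to the vector $G$ of Lemma \ref{lem-caf}. With $x=\|G-\bar Y\|$ we obtain
$$
\frac{\sqrt K}2\,\delta\le\sqrt\beta\,x-\frac{\sqrt K}2x^2+\eta+o(1)\le\frac\beta{2\sqrt K}+\eta+o(1).
$$
Since $\eta$ is arbitrary, $K\delta\le\beta$.
\end{proof}

\section{Applications: Gibbs, product and log-concave measures}

\begin{corollary}\label{cor}
Each of the following conditions implies that $\mu$ is regular, and hence that the conclusion of Theorem \ref{th-suff} holds:
\begin{itemize}
\item[1)] $\Dim(\mu)=1$, in particular $h(\mu)>-\infty$;
\item[2)] the conditional law of $X_0$ given $(X_j)_{j\ne0}$ is almost surely atomless;
\item[3)] $d=1$, and the conditional law of $X_0$ given $(X_j)_{j>0}$ is almost surely absolutely continuous.
\end{itemize}
\end{corollary}

\begin{proof}
Cases 1) and 2) are contained in Theorem \ref{th-sharp}. We show that 3) implies 1). By the chain rule, and since conditioning reduces entropy,
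$$
h_\mu(s)\ge h\bigl(X_0+sZ_0\mid(X_j)_{j>0}\bigr).
$$
Split the conditional law into its restrictions to the sets where its density is at most $M\ge1$ and larger than $M$. Let $a_M$ be the mass of the second part. After normalization and convolution with the law of $sZ_0$, the two parts have entropies at least $\log((1-a_M)/M)$ and $\log s$. By concavity of the entropy, for $s<1$,
$$
h_\mu(s)\ge-1-\log M-\log(1/s)\,\E a_M .
$$
Thus $\Dim(\mu)\ge1-\E a_M$, and $\E a_M\to0$ as $M\to\infty$.
\end{proof}

\begin{remark}
The assumptions of \cite[Theorem 7.2]{KZ} imply 3). Indeed, their entropy hypothesis with $m=1$ bounds, uniformly, the mutual information between the first coordinate and the others under the approximating measures. By lower semicontinuity, $I(X_1;(X_j)_{j>1})<\infty$ under $\mu$. So the conditional law of $X_1$ is absolutely continuous with respect to the law of $X_1$, which has a density by their standing assumption. The remaining hypotheses of that theorem, and the additional hypothesis used there for optimality, are not needed.
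\end{remark}

\begin{example}{\bf Gibbs measures.}
Let $\mu$ be any stationary Gibbs measure on $\R^{\Z^d}$ with finite second moment and an atomless reference measure for a single spin. By the Dobrushin--Lanford--Ruelle equations, its one-site conditional laws are absolutely continuous with respect to the reference measure. So condition 2) holds, and $\mu$ has a unique optimal mapping onto $\gamma$. There is no restriction on the dimension $d$, on the temperature, or on the range of the interaction.
\end{example}

\begin{example}{\bf Product measures.}
A power of a measure on the line is regular if and only if this measure is atomless. One implication is condition 2). Conversely, if $\PP(X_0=c)=p>0$, then the function $\varphi(x)=n^{-1/2}\sum_i|x_i-c|$ shows that $\kappa(\mu)\ge p\sqrt{2/\pi}$.
\end{example}

For log-concave sources the quantity $\kappa(\mu)$ can be computed.

\begin{proposition}\label{prop-lc}
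Let $f$ be the density of the absolutely continuous part of the spectral measure of $\mu$. Then $\kappa(\mu)^2\ge|\{f=0\}|$. If $\mu$ is log-concave, then
$$
\kappa(\mu)^2=1-\Dim(\mu)=|\{f=0\}| .
$$
In particular, a stationary log-concave measure admits an optimal mapping onto $\gamma$ if and only if $f>0$ almost everywhere.
\end{proposition}

\begin{proof}
We may assume that $\mu$ is centered. Let $m$ be its spectral measure. Choose a symmetric Borel set $E$ with $m(E)=0$ and $|E|=|\{f=0\}|$. Let $q$ be an even real trigonometric polynomial with $|q|\le1$, and let $Q$ be its Toeplitz matrix on $\La$. The function $\varphi(x)=|Qx|$ is convex and $1$-Lipschitz. By symmetry of $Z$ and the Gaussian Poincar\'e inequality,
$$
\E\varphi(X_\La+sZ)\ge s\,\E|QZ|\ge s(\|Q\|_{HS}-1).
$$
Moreover, $\|Q\|_{HS}^2/n\to\int q^2dt$ and $\|QX_\La\|^2\to\int q^2dm$. Hence
$$
\liminf_\La\kappa_\La(s)\ge\|q\|_{L^2(dt)}-s^{-1}\|q\|_{L^2(m)} .
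$$
Approximating $1_E$ by such polynomials in $L^2(dt+m)$, we get $\kappa(\mu)\ge|E|^{1/2}$.

Now let $\mu$ be log-concave. We use the slicing theorem of Klartag and Lehec \cite{KL} in its entropic form \cite{BM}: every log-concave vector $\xi$ in $\R^n$ with a density satisfies $h(\xi)\ge\frac12\log\det\Cov(\xi)-C_0n$, where $C_0$ is a universal constant. The covariance of $X_\La+sZ$ dominates the Toeplitz matrix with symbol $f+s^2$. By Jensen's inequality, the logarithm of the determinant of this matrix is at least $n\int\log(f+s^2)$. Thus $h_\mu(s)\ge\frac12\int\log(f+s^2)-C_0$. By dominated convergence, $1-\Dim(\mu)\le|\{f=0\}|$. Together with $\kappa(\mu)^2\le1-\Dim(\mu)$, this proves the equalities.
\end{proof}

\begin{example}{\bf Sharpness of Theorem \ref{th-sharp}.}
Let $(X,Y)$ be as in Example \ref{ex-intro}, 1). Consider any stationary plan $(X',Y')$ with the same marginals. Let $\Pi$ be the spectral projection, corresponding to $S$, of the shift group acting on $L^2$ of this plan. Then $\Pi X'_0=X'_0$ and $\E(X_0')^2=\E(\Pi Y'_0)^2=|S|$. So $\E X'_0Y'_0\le|S|=\E X_0Y_0$, and $(X,Y)$ is optimal. The field $Y-X$ is independent of $X$. By Proposition \ref{prop-lc},
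$$
\E\Var(Y_0\mid X)=1-|S|=1-\Dim(\mu).
$$
By Theorem \ref{th-nec}, this $\mu$ has no optimal mapping onto any measure of finite entropy rate.
\end{example}

\begin{remark}
The problem in \cite{KZ} is posed for general groups of symmetries. All our arguments pass through Lemma \ref{lem-fin}, which uses amenability of $\Z^d$. We do not know whether a similar criterion holds for non-amenable groups.
\end{remark}

\end{document}
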